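\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vac}{\vert 0\rangle}
\newcommand{\ad}{a^\dagger}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\egy}{\mathcal{E}}
\newcommand{\comps}{\mathbb{C}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title[The energy operator as a telescoping sum]{The energy operator for
  infinite statistics\\ as a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Stanciu's formula for the energy operator of
  infinite statistics: the commutator of the series with a creation
  operator telescopes. We also show that the formula coincides with the
  one originally conjectured by Zagier.
\end{abstract}
\maketitle

This note gives a short proof of the normally ordered expansion of the
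energy operator for infinite statistics. The expansion was conjectured
by Zagier \cite{Zagier} and established, with a small change, by Stanciu
\cite{Stanciu}. Her proof computes the action of every term on an
arbitrary state as a sum over pairs of nested subsets, and then cancels
the unwanted contributions in pairs. We commute the series with a single
creation operator instead, and find that it telescopes. A separate
argument at the end shows that Stanciu's and Zagier's formulas are the
same, a point left open in \cite{Stanciu}.

Fix $-1<q<1$. The annihilation operators $a(k)$, indexed by an infinite
set of momenta, and their adjoints $\ad(k)$ satisfy
\begin{equation}
  \label{eq:COMM}
  a(k)\ad(\ell)-q\,\ad(\ell)a(k)=\delta_{k,\ell}~,\qquad a(k)\vac=0~.
\end{equation}
For a word $K=(k_1,\ldots,k_n)$ of length $|K|=n$, in which momenta may
be repeated, put
\begin{equation*}
  a(K)=a(k_1)\cdots a(k_n)~,\qquad \ad(K)=\ad(k_n)\cdots\ad(k_1)~,
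  \qquad x_K=\ad(K)\vac~.
\end{equation*}
All operators will act on the linear span $\mathcal{H}(q)$ of the states
$x_K$. By \eqref{eq:COMM}, $a(L)x_K=0$ unless $L$ is a rearrangement of
some of the letters of $K$. Every operator sum below is therefore finite
on any given state.

Permutations are composed as maps, and $I(\pi)$ is the number of
inversions of $\pi$. The group $\gS_n$ acts from the right on words of
length $n$ by $K\pi=(k_{\pi(1)},\ldots,k_{\pi(n)})$, and we regard
$\gS_n$ as the subgroup of $\gS_{n+1}$ fixing $n+1$. For $j\le m$ let
$T_{jm}$ be the cycle
\begin{equation*}
  T_{jm}(i)=
  \begin{cases}
    m,& \text{if $i=j$,}\\
    i-1,& \text{if $j<i\le m$,}\\
    i,& \text{otherwise.}
  \end{cases}
\end{equation*}
Acting on a word, it moves the $m$-th letter to the $j$-th place. We
write $\gS_{n,p}$ for the set of products $T_{1m_1}\cdots T_{1m_p}$ with
$1<m_1<\cdots<m_p\le n$.

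The scalar products of the states are encoded in
\begin{equation*}
  \alpha_n=\sum_{\rho\in\gS_n}q^{I(\rho)}\rho\in\comps[\gS_n]~,\qquad
  A_n(\pi,\sigma)=q^{I(\pi\sigma^{-1})}~,
\end{equation*}
where $A_n$ is the matrix of left multiplication by
$\alpha_n$.\footnote{This is the indexing used in the proof in
  \cite{Stanciu}, and the one required in \eqref{eq:EXPL}. The opening
  pages of \cite{Stanciu} have $q^{I(\sigma^{-1}\pi)}$, which is the same
  matrix with its labels inverted.}
Namely, if $K$ has $n$ distinct letters, then \eqref{eq:COMM} gives
$a(K\rho)x_K=q^{I(\rho)}\vac$. Zagier \cite{Zagier} proved that
\begin{equation*}
  \det A_n=\prod_{k=1}^{n-1}\bigl(1-q^{k^2+k}\bigr)^{n!(n-k)/(k^2+k)}~.
\end{equation*}
Hence $\alpha_n$ is invertible and, when $K$ has distinct letters, the
$n!$ states $x_{K\rho}$ are linearly independent. This is needed even to
state the theorem, and it is the only result that we quote.

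Given real one-particle energies $E(k)$, the energy operator is defined
by
\begin{equation}
  \label{eq:EGY}
  \egy\,x_K=\bigl(E(k_1)+\cdots+E(k_n)\bigr)\,x_K
  \qquad\text{for all $K$.}
\end{equation}

\begin{thm}[Stanciu \cite{Stanciu}]
  We have $\egy=\sum_{n\ge1}\egy_n$, where
  \begin{equation}
    \label{eq:EGYN}
    \egy_n=\sum_{|K|=n}\sum_{\pi\in\gS_n}\sum_{i=1}^n
    c_i(q,\pi)\,E(k_{\pi(i)})\,\ad(K\pi)\,a(K)
  \end{equation}
  and the generating function
  $C_n=\sum_{\pi,i}c_i(q,\pi)X^{i-1}\pi\in\comps[X][\gS_n]$ is
  \begin{equation}
    \label{eq:GEN}
    C_n=\alpha_n^{-1}\,(1-qXT_{12})(1-q^2XT_{13})\cdots
    (1-q^{n-1}XT_{1n})~.
  \end{equation}
  Equivalently,
  \begin{equation}
    \label{eq:EXPL}
    c_i(q,\pi)=(-1)^{i-1}\sum_{\tau\in\gS_{n,i-1}}
    A_n^{-1}(\pi,\tau)\,A_n(\tau,1)~.
  \end{equation}
  No other coefficients in \eqref{eq:EGYN} give the energy operator for
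  every choice of $E$.
\end{thm}

\begin{rmk}
  The closest earlier work, apart from \cite{Stanciu}, is that of
  Meljanac, Perica and Svrtan \cite{MPS}, which continues \cite{MP}. They
  characterize the number operators of a multiparameter algebra by their
  commutators, as Greenberg \cite{Greenberg} did for $q=0$, and derive
  two recursions. One produces iterated $q$-commutators and the other
  involves a twisted derivative; these correspond to the right and left
  sides of \eqref{eq:REC} below. They solve the second recursion in a
  basis of $q$-commutators, through a series of identities in a twisted
  group algebra, and arrive at a different expansion. Our observation is
  that for \eqref{eq:GEN} there is nothing to solve, because a coset
  decomposition of $\gS_n$ already makes consecutive terms cancel. The
  one-parameter case was also studied by M{\o}ller \cite{Moller}, whose
  paper we know only through \cite{MPS}.
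\end{rmk}

\begin{rmk}
  The proof of the theorem does not use positivity. It applies unchanged
  to every complex $q$ for which all the $\alpha_n$ are invertible.
\end{rmk}

For the proof we let the power of $X$ mark a letter of a word. Extend the
action on words linearly, with $X$ central, and define a linear map $\xi$
with operator values by
\begin{equation*}
  \xi\bigl(KX^{i-1}\bigr)=E(k_i)\,\ad(K)~,\qquad 1\le i\le|K|~.
\end{equation*}
With $C_n$ defined by \eqref{eq:GEN}, equation \eqref{eq:EGYN} becomes
$\egy_n=\sum_{|K|=n}\xi(KC_n)\,a(K)$. Multiplying $\ad(K)$ by $\ad(\ell)$
on the left puts $\ell$ at the end of the word. Multiplying on the right
puts $\ell$ at the beginning, which shifts the marked letter by one
place. Thus, for $|K|=n$,
\begin{equation}
  \label{eq:LR}
  \begin{aligned}
    \ad(\ell)\,\xi(KC_n)&=\xi\bigl((K,\ell)\,C_n\bigr)~,\\
    \xi(KC_n)\,\ad(\ell)&=\xi\bigl((K,\ell)\,C_nXT_{1,n+1}\bigr)~.
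  \end{aligned}
\end{equation}

\begin{prop}
  Let $\beta_n=\sum_{j=1}^nq^{n-j}T_{jn}$. Then, for $n\ge1$,
  \begin{equation}
    \label{eq:REC}
    \beta_{n+1}C_{n+1}=C_n\,(1-q^nXT_{1,n+1})~.
  \end{equation}
\end{prop}

\begin{proof}
  Each permutation in $\gS_{n+1}$ arises exactly once by inserting $n+1$
  at some place $j$ in the list of values of a permutation in $\gS_n$,
  and the insertion creates $n+1-j$ inversions. So
  $\alpha_{n+1}=\alpha_n\beta_{n+1}$, that is,
  $\beta_{n+1}\alpha_{n+1}^{-1}=\alpha_n^{-1}$. Now use \eqref{eq:GEN}.
\end{proof}

\begin{prop}
  Fix $\ell$ and let
  $Z_n=\sum_{|L|=n-1}\xi\bigl((L,\ell)\,\beta_nC_n\bigr)\,a(L)$. Then,
  for $n\ge1$,
  \begin{equation*}
    [\egy_n,\ad(\ell)]=Z_n-Z_{n+1}~.
  \end{equation*}
\end{prop}

\begin{proof}
  For $|K|=n$, moving $\ad(\ell)$ to the left by \eqref{eq:COMM} gives
  \begin{equation*}
    a(K)\,\ad(\ell)=q^n\ad(\ell)\,a(K)+\sum_{j=1}^nq^{n-j}
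    \delta_{k_j,\ell}\;a(k_1)\cdots a(k_{j-1})\,a(k_{j+1})\cdots a(k_n)~.
  \end{equation*}
  Multiply on the left by $\xi(KC_n)$ and sum over $K$. The words with
  $k_j=\ell$ are the words $(L,\ell)T_{jn}$ with $|L|=n-1$, so the terms
  containing a $\delta$ add up to $Z_n$. Therefore, by \eqref{eq:LR},
  \begin{align*}
    [\egy_n,\ad(\ell)]
    &=Z_n-\sum_{|K|=n}\Bigl(\ad(\ell)\,\xi(KC_n)
      -q^n\,\xi(KC_n)\,\ad(\ell)\Bigr)\,a(K)\\
    &=Z_n-\sum_{|K|=n}\xi\bigl((K,\ell)\,C_n\,(1-q^nXT_{1,n+1})\bigr)\,
      a(K)~.
  \end{align*}
  By \eqref{eq:REC}, the last sum is $Z_{n+1}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
  Any given state is annihilated by $Z_n$ for large $n$, so Proposition~2
  yields
  \begin{equation*}
    \Bigl[\,\sum_{n\ge1}\egy_n\,,\,\ad(\ell)\Bigr]=Z_1=E(\ell)\,\ad(\ell)~.
  \end{equation*}
  Since $\sum_n\egy_n$ annihilates $\vac$, it satisfies \eqref{eq:EGY} by
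  induction on $|K|$. This proves the expansion.

  To get \eqref{eq:EXPL}, multiply out the product $R_n=\alpha_nC_n$ in
  \eqref{eq:GEN}. For $M=\{m_1<\cdots<m_p\}\subset\{2,\ldots,n\}$, the
  values of $\tau_M=T_{1m_1}\cdots T_{1m_p}$ are $m_p,\ldots,m_1$,
  followed by the remaining numbers in increasing order. Two values $r<s$
  are thus inverted in $\tau_M$ exactly when $s\in M$. It follows that
  the $\tau_M$ are distinct, that $I(\tau_M)=\sum_{s\in M}(s-1)$, and
  that
  \begin{equation}
    \label{eq:RN}
    R_n=\sum_M(-X)^{|M|}q^{I(\tau_M)}\tau_M
    =\sum_{i=1}^n(-X)^{i-1}\sum_{\tau\in\gS_{n,i-1}}A_n(\tau,1)\,\tau~.
  \end{equation}
  The coefficient of $\pi$ in $\alpha_n^{-1}\tau$ is
  $A_n^{-1}(\pi,\tau)$, and \eqref{eq:EXPL} follows.

  For uniqueness, suppose that a different family $C_n'$ also works, and
  take the least $n$ with $D=C_n-C_n'\ne0$. Applying the difference of
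  the two series to $x_K$, where $K$ has $n$ distinct letters, gives
  $\xi(K\alpha_nD)\vac=0$. The states $x_{K\rho}$ are independent and
  $E(k_1),\ldots,E(k_n)$ are arbitrary, so $\alpha_nD=0$. Hence $D=0$, a
  contradiction.
\end{proof}

The proof of the theorem is now complete, and what follows is a
supplement. Zagier's conjecture has $E(k_i)$ where \eqref{eq:EGYN} has
$E(k_{\pi(i)})$. In \cite[Remark~1]{Stanciu} it is noted that the two
versions agree precisely when $c_i(q,\pi)=c_{\pi(i)}(q,\pi)$, and that
this holds for $n\le4$. We are not aware of an earlier proof for general
$n$.

\begin{prop}
  For all $\pi\in\gS_n$ and $1\le i\le n$,
  \begin{equation*}
    c_i(q,\pi)=c_{\pi(i)}(q,\pi^{-1})=c_{\pi(i)}(q,\pi)~.
  \end{equation*}
  In particular, Zagier's conjecture on the energy operator holds in its
  original form.
\end{prop}

\begin{proof}
  The operator $\egy$ is symmetric, because states $x_K$ of different
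  energies are orthogonal. The coefficients $c_i$ are real. Taking the
  adjoint of \eqref{eq:EGYN} and renaming $K\pi$ as $K$ gives an
  expression of the same form, with $c_{\pi(i)}(q,\pi^{-1})$ in place of
  $c_i(q,\pi)$. Uniqueness now gives the first equality.

  For the second we show that $C_n$ is fixed by the
  $\comps[X]$-linear anti-automorphism $\sigma\mapsto\sigma^{-1}$. This
  map fixes $\alpha_n$, and
  $C_n=\alpha_n^{-1}(R_n\alpha_n)\alpha_n^{-1}$, so it is enough to treat
  $R_n\alpha_n$. Let $e_s(\sigma)$ count the values $r<s$ that precede
  $s$ in the list $[\sigma(1),\ldots,\sigma(n)]$.

  The number $I(\tau_M^{-1}\sigma)$ counts the pairs of values which
  $\tau_M$ and $\sigma$ list in opposite orders. Consider the
  contribution of a pair $r<s$ to $I(\tau_M)+I(\tau_M^{-1}\sigma)$. If
  the pair is inverted in $\sigma$, it contributes $1$. Otherwise it
  contributes $2$ when $s\in M$ and $0$ when $s\notin M$. By
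  \eqref{eq:RN}, the coefficient of $\sigma$ in $R_n\alpha_n$ is
  therefore
  \begin{equation*}
    \sum_M(-X)^{|M|}q^{I(\tau_M)+I(\tau_M^{-1}\sigma)}
    =q^{I(\sigma)}\prod_{s=2}^n\bigl(1-q^{2e_s(\sigma)}X\bigr)~.
  \end{equation*}
  Both $e_s(\sigma^{-1})$ and $e_{\sigma(s)}(\sigma)$ count the $r<s$
  with $\sigma(r)<\sigma(s)$. So $\sigma$ and $\sigma^{-1}$ have the same
  multiset $\{e_1,\ldots,e_n\}$, and $e_1=0$ for both. As
  $I(\sigma)=I(\sigma^{-1})$, their coefficients in $R_n\alpha_n$ are
  equal.
\end{proof}

\section*{Acknowledgments}

The device of marking a letter by a power of $X$, the expansion
\eqref{eq:RN} and the uniqueness argument are adapted from
\cite{Stanciu}. The factorization $\alpha_{n+1}=\alpha_n\beta_{n+1}$ is
found in \cite{Zagier}. The ideas due to \cite{Greenberg,MP,MPS} are
described in Remark~1.

\end{document}
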